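\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LE}{\lambda_L}
\newcommand{\lk}{\ell k}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem1}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
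\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\title{Lescop's Invariant and Higher Rank Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Euler characteristic of the instanton Floer homology of every admissible $U(N)$-bundle over a closed oriented $3$-manifold with positive first Betti number, for all $N\ge 2$. When $b_1\ge 2$ it equals $N((-1)^{b_1}\LE)^{N-1}$, where $\LE$ is the Lescop invariant. When $b_1=1$ it is an explicit polynomial in the coefficients of the Alexander polynomial. The case $N=2$ is due to Poudel.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Taubes \cite{Ta}, the Euler characteristic of the instanton Floer homology of an integral homology sphere is twice its Casson invariant. Poudel \cite{Po} found the counterpart of this theorem for manifolds $M$ with $b_1(M)\ge1$. There the bundle is an admissible $U(2)$-bundle, and Casson's invariant is replaced by its extension $\LE(M)$ due to Lescop \cite{Le}.

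Floer homology exists in higher rank as well. A $U(N)$-bundle $P$ over $M$ is \emph{admissible} if $c_1(P)$ takes a value prime to $N$ on some class in $H_2(M;\Z)$, and Kronheimer and Mrowka \cite{KM} defined groups $I_*(M,P)$ for all such bundles. We determine their Euler characteristics. If $b_1(M)=1$, write the symmetric Alexander polynomial of $M$ as
\[
\Delta_M(t)=C_0+C_2z^2+C_4z^4+\cdots,\qquad z^2=t-2+t^{-1},
\]
normalized by $C_0=|\Tor H_1(M)|$.

\begin{theorem1}
Let $M$ be a closed oriented connected $3$-manifold, let $N\ge2$, and let $P$ be any admissible $U(N)$-bundle over $M$. With the $\Z_2$-grading of Section \ref{S:floer},
\begin{align*}
\chi(I_*(M,P))&=(-1)^{N-1}N\cdot p_{N,m}(C_0,C_2,\dots,C_{2N-2}), &&\text{if } b_1(M)=1,\\
\chi(I_*(M,P))&=N\cdot\big((-1)^{b_1(M)}\LE(M)\big)^{N-1}, &&\text{if } b_1(M)\ge2.
\end{align*}
Here $m$ is the value of $c_1(P)$ on a generator of $H_2(M;\Z)$, and $p_{N,m}$ is the homogeneous polynomial of degree $N-1$ defined by \eqref{E:P} and \eqref{E:p}.
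\end{theorem1}

The first of these polynomials are
\[
p_{2,m}=C_2,\qquad p_{3,m}=C_2^2+2C_0C_4,\qquad p_{4,m}=C_2^3+7C_0C_2C_4+5C_0^2C_6 .
\]
Since $C_2=\LE(M)+|\Tor H_1(M)|/12$, the case $N=2$ is Poudel's theorem. (The first arXiv version of \cite{Po} has an additional factor $|\Tor H_1(M)|$ when $b_1\ge2$; see the remark in Section \ref{S:three}.) That version conjectures that in rank two the answer is independent of the bundle, and Scaduto and Stoffregen \cite{SS} quote the formula from \cite{Po} for all admissible bundles. We claim nothing new in rank two.

The Theorem shows that independence of the bundle holds in every rank when $b_1(M)\ge2$. When $b_1(M)=1$ only $\pm m$ modulo $N$ matters, and we show that for $N=5$ it does matter. We also show that, when $b_1(M)=1$, the Euler characteristics in all ranks together with $|\Tor H_1(M)|$ determine the entire Alexander polynomial. Rational homology spheres carry no admissible bundles in the above sense, and we have nothing to say about them.

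The closest earlier results for $N\ge3$ that we know of are the following. Frohman \cite{Fr} defined $SU(N)$ Casson invariants of \emph{fibered} knots as Lefschetz numbers and showed that the Alexander polynomial determines them. Boden and Nicas \cite{BN} made this explicit using a formula of Zagier \cite{Za}. Up to normalization, the polynomials $p_{N,m}$ are the ones that occur in this work on fibered knots. Frohman and Nicas \cite{FN2} extended the definition of the invariants to arbitrary knots. On the Floer side, Daemi, Iida and Scaduto \cite{DIS} computed the Euler characteristic of framed $U(N)$ instanton homology, which concerns the manifolds $Y\,\#\,T^3$. The power $\LE^{N-1}$ is what the physical calculations of Mari\~no and Moore \cite{MM1,MM2} lead one to expect.

Our proof does not use surgery. We cut $M$ into two compression bodies and identify the Euler characteristic with an intersection number in a moduli space of flat connections on a surface. Following Frohman--Nicas \cite{FN1} in rank one and Donaldson \cite{Do} in rank two, we write this number as the trace of an operator on cohomology. The main point is that this operator is a limit of scalar multiples of real symplectic transformations. The formula for fibered manifolds therefore passes, by continuity, to all manifolds. Finally, a calculation on $T^3$ fixes the sign.

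\section{Instanton Floer Homology}\label{S:floer}

Let $P$ be an admissible $U(N)$-bundle over $M$, and $\ad P$ the associated bundle with fiber $\mathfrak{su}(N)$. By a connection we mean a connection on the associated $PU(N)$-bundle. When needed, it is lifted to $P$ using a fixed connection on $\det P$. Gauge transformations are automorphisms of $P$ of determinant one.

We use the following facts from \cite[Section 3]{KM}; see also \cite[Section 2]{DIS}. Let $h$ be a small holonomy perturbation. The critical points of the perturbed Chern--Simons function are the solutions of
\begin{equation}\label{E:crit}
F_A+*\nabla h(A)=0 .
\end{equation}
At a smooth connection, $\Hess h$ is symmetric and bounded on each Sobolev space $L^2_j$. Let $\dd$ be the operator on $\Omega^*(M;\ad P)$ equal to $d_A+*\Hess h$ on $1$-forms and to $d_A$ in the other degrees. Gauge invariance of $h$ gives $\dd^2=0$ at a critical point. Up to Hodge stars and signs, the index zero operator
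\[
D_{A,h}=\dd+\dd^*:\ \Omega^{\rm odd}(M;\ad P)\longrightarrow\Omega^{\rm even}(M;\ad P)
\]
is the extended Hessian. If it is invertible at all critical points, then their gauge classes form a basis of a finite complex computing $I_*(M,P)$. The relative $\Z_2$-grading is the mod $2$ spectral flow.

To make the grading absolute we use orientations. For a real Fredholm operator $D$ of index zero, an orientation $o$ of its determinant line assigns a sign to each isomorphism $\ker D\to\coker D$. In particular it assigns a sign $\sgn_oD$ to an invertible $D$. Orientations can be transported along paths and added under direct sums. A complex linear $D$ has a complex orientation, for which complex linear isomorphisms are positive. If $D'$ is close to $D$, write it in block form with respect to $\ker D$, $\coker D$ and their complements. Then $D'$ is invertible if and only if
\begin{equation}\label{E:schur}
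D'_{11}-D'_{12}(D'_{22})^{-1}D'_{21}:\ \ker D\to\coker D
\end{equation}
is, and the two have the same sign. The signs of two invertible operators $D_{A,h}$ differ by the parity of the spectral flow between them.

A \emph{homology orientation} $o$ of $M$ is an orientation of $d+d^*:\Omega^{\rm odd}(M)\to\Omega^{\rm even}(M)$. Since $\dim M=3$, there is an isomorphism $P\cong\det P\oplus\C^{N-1}$. The root space decomposition then gives
\begin{equation}\label{E:split}
\ad P=\R^{N-1}\oplus E
\end{equation}
with $E$ a complex bundle. For a diagonal connection $A$, orient $D_{A,0}$ by $N-1$ copies of $o$ and the complex orientation on $E$. Transport this orientation over the contractible space of connections, perturbations and metrics. The choice of isomorphism does not matter: the spectral flow between connections related by an automorphism of $P$ is the index $-2p_1$ of an anti-self-duality operator on $S^1\times M$, which is even. A generator is declared even when its sign is $+1$, so the Euler characteristic is
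\[
\chi_o(M,P)=\sum_{[A]}\sgn_o D_{A,h}.
\]
Reversing $o$ multiplies it by $(-1)^{N-1}$. In the Theorem we use the homology orientation $o_M$ for which the Hodge star, from odd to even harmonic forms, is positive.

We compute signs by cutting $M$ open, using the transmission conditions of Vishik \cite{Vi}. Let $M=U_1\cup_SU_2$, with a product metric near the surface $S$. Let $\dd$ be the exterior derivative of a connection, not necessarily metric, on a Euclidean bundle $V$. We allow an additional term $*\Hess h$ with $h$ supported in the interior of $U_2$. Write $\bt\eta$ and $\bn\eta$ for the pull-backs of $\eta$ and $*\eta$ to $S$. For $0\le\tau\le1$, let $D^\tau$ be $\dd+\dd^*$ acting on pairs $(\eta_1,\eta_2)$ of odd $L^2_1$ forms on $U_1$ and $U_2$ such that
\begin{equation}\label{E:bc}
\bt\eta_1=\tau\,\bt\eta_2,\qquad \bn\eta_2=\tau\,\bn\eta_1 .
\end{equation}
Thus $D^1$ is the operator on $M$. The operator $D^0$ is the sum of the relative boundary problem on $U_1$ and the absolute one on $U_2$.

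By reflection in $S$, a pair can be viewed near $S$ as one form with values in $V\otimes\R^2$. Then \eqref{E:bc} is the absolute condition on the line spanned by $(\tau,1)$ and the relative condition on its orthogonal complement. So the problem is elliptic, and it is self-adjoint when considered on forms of all degrees. Rotating $\R^2$ through an angle that is cut off away from $S$ gives a smooth family of isomorphisms $R_\tau$ from the domain of $D^0$ to that of $D^\tau$, with $R_0=1$. Hence orientations can be transported in $\tau$.

\begin{lemma}\label{L:cut}
Suppose that $\dd^2=0$. Then $\ker D^0$ and $\coker D^0$ are the odd and even parts of the $\dd$-cohomology $H^*(U_1,S)\oplus H^*(U_2)$. If the connecting map $\delta:H^*(U_2)\to H^{*+1}(U_1,S)$ is an isomorphism, then $D^1$ is invertible, and its sign is that of $\delta+\delta^*:\ker D^0\to\coker D^0$.
\end{lemma}

\begin{proof}
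By Green's formula, $\langle\dd\xi,\eta\rangle=\langle\xi,\dd^*\eta\rangle$ whenever $\xi$ satisfies the first condition in \eqref{E:bc} and $\eta$ the second. The smooth pairs satisfying the first condition form a complex $\Omega_\tau$. A solution $\eta$ of $(\dd+\dd^*)\eta=0$ and \eqref{E:bc} is smooth, and taking $\xi=\dd\eta$ shows that $\dd\eta=\dd^*\eta=0$. The usual Hodge argument now identifies these solutions with $H^*(\Omega_\tau)$. For $\tau=0$ this is the first claim. The exact sequence
\[
0\to\Omega^*(U_1,S)\to\Omega_\tau\to\Omega^*(U_2)\to0
\]
has connecting map $\tau\delta$. So if $\delta$ is an isomorphism, then $D^\tau$ is invertible for all $\tau>0$, and it suffices to find its sign for small $\tau$.

The operator \eqref{E:schur} for $D'=D^\tau R_\tau$ vanishes at $\tau=0$. Its derivative there is given by the bilinear form
\[
q(\eta,\eta')=\langle(\dd+\dd^*)\dot\eta,\eta'\rangle,\qquad \dot\eta=\tfrac{d}{d\tau}\big|_{\tau=0}R_\tau\eta,
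\]
on harmonic pairs. This form is symmetric because each problem \eqref{E:bc} is self-adjoint. Differentiating \eqref{E:bc} gives $\bt\dot\eta_1=\bt\eta_2$ and $\bn\dot\eta_2=\bn\eta_1$. If $\eta$ and $\eta'$ are supported on the same piece, then $\dot\eta$ satisfies the $\tau=0$ boundary condition on that piece, so $q(\eta,\eta')=0$. If $\eta$ is supported on $U_2$ and $\eta'$ on $U_1$, then $q(\eta,\eta')=\langle\dd\dot\eta_1,\eta'_1\rangle$. Here $\dd\dot\eta_1$ represents $\delta[\eta_2]$, because $\dot\eta_1$ extends $\bt\eta_2$. Thus \eqref{E:schur} equals $\tau(\delta+\delta^*)+O(\tau^2)$.
\end{proof}

\section{Splittings and the Alexander Polynomial}\label{S:alex}

Let $F$ be a closed oriented surface of genus $g\ge1$. Let $U$ be the compression body obtained from $F\times[0,1]$ by attaching $k$ one-handles to $F\times\{1\}$. Its boundary is $F\sqcup F'$, where $F'$ has genus $g+k$ and is oriented so as to be homologous to $F$. With real coefficients, write
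\[
H=H_1(F),\qquad H'=H_1(F')=H\oplus\sA\oplus\sB,\qquad H_1(U)=H\oplus\sB .
\]
Here $\sA$ is spanned by the belt circles $\alpha_1,\dots,\alpha_k$ of the handles and $\sB$ by dual curves $\beta_1,\dots,\beta_k$. Inclusion induces the projection $\pr:H'\to H\oplus\sB$.

Let $\sigma\in H_2(M;\Z)$ be primitive. A \emph{splitting of type $(g,k)$} of $(M,\sigma)$ is a decomposition $M=U_1\cup_S U_2$ into two copies of $U$ along $S=F\sqcup F'$, such that $[F]=\sigma$ and $U_2$ lies on the positive side of $F$. The copies are glued by the identity of $F$ and by an orientation preserving diffeomorphism from $F'\subset U_1$ to $F'\subset U_2$. The latter induces an element $\Phi\in Sp(H')$.

Splittings exist. Represent $\sigma$ by a connected surface $F$ of genus $g\ge1$, cut $M$ along $F$, and choose a self-indexing Morse function on the resulting cobordism with critical points of index one and two only. By adding cancelling pairs we obtain splittings of type $(g,k)$ for all large $k$.

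For any $\Phi$ in the real group $Sp(H')$, define
\[
\Theta(t):H\oplus\sA\to H\oplus\sB,\qquad \Theta(t)(v+a)=\pr\Phi(v+a)-tv,
\]
and put $\Delta_\Phi(t)=t^{-g}\det\Theta(t)$, using the bases $\alpha_j$ and $\beta_j$. Let $\alpha=\alpha_1\wedge\dots\wedge\alpha_k$ and $\beta=\beta_1\wedge\dots\wedge\beta_k$. Define a degree preserving endomorphism $Z_\Phi$ of $\Lambda^*H$ by
\begin{equation}\label{E:Z}
\Lambda^*(\pr\Phi)(\alpha\wedge x)=\beta\wedge Z_\Phi(x)+(\text{terms of degree less than $k$ in }\sB).
\end{equation}
Both $\Delta_\Phi$ and $Z_\Phi$ depend polynomially on $\Phi$.

\begin{lemma}\label{L:dense}
For $\Phi$ in a dense subset of $Sp(H')$, there exist $c\in\R$ and $\phi\in Sp(H)$ such that $Z_\Phi=c\,\Lambda^*\phi$ and $\Delta_\Phi(t)=c\,t^{-g}\det(t-\phi)$.
\end{lemma}

\begin{proof}
Let $c$ be the determinant of the block $\sA\to\sB$ of $\Phi$. It is a non-zero polynomial function on the connected group $Sp(H')$, so $c\ne0$ on a dense set. When $c\ne0$, each $v\in H$ determines a unique $a(v)\in\sA$ with $\Phi(v+a(v))\in H\oplus\sA$. Let $\phi(v)$ be the $H$-component of this vector. The intersection form on $H\oplus\sA$ is pulled back from $H$, so $\phi$ is symplectic.

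The product $\alpha\wedge v_1\wedge\dots\wedge v_j$ is unchanged if each $v_i$ is replaced by $v_i+a(v_i)$, and this gives the first formula. The second follows from $\Theta(t)(v+a(v))=\phi(v)-tv$, which puts $\Theta(t)$ in block triangular form.
\end{proof}

In particular $\Delta_\Phi(t)=\Delta_\Phi(t^{-1})$ for every $\Phi$, so $\Delta_\Phi$ is a polynomial in $z^2$.

Suppose that $\Phi$ comes from a splitting. The map $H_1(S)\to H_1(U_1)$ is onto, and its kernel consists of the pairs $(-v,v+a)$ with $v\in H$ and $a\in\sA$. The same holds over $\Z$. By the Mayer--Vietoris sequence, $\Theta(t)$ is therefore a presentation matrix for the integral first homology of the infinite cyclic cover dual to $\sigma$. Thus $\Delta_\Phi$ is, up to sign, the symmetric Alexander polynomial of $(M,\sigma)$.

A homology orientation resolves this sign, as it does for Turaev's torsion \cite{Tu}. We need an analytic form of this fact. For a closed $1$-form $\omega$ dual to $\sigma$ and $s\in\R$, let $D_{s\omega}$ be the operator $\dd+\dd^*$ on real odd forms, where $\dd=d+s\omega\wedge$. For each $(g,k)$, fix once and for all an orientation $o_0$ of the untwisted operator $D^0$ on the disjoint union $U_1\sqcup U_2$. By transport in $\tau$, it induces a homology orientation on each manifold with a splitting of type $(g,k)$.

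\begin{lemma}\label{L:alex}
For each homology orientation $o$ there is a unique choice $\Delta^o_\sigma$ of the symmetric Alexander polynomial of $(M,\sigma)$ with the following property: if $s\neq0$ and $\Delta^o_\sigma(e^s)\ne0$, then $D_{s\omega}$ is invertible and
\[
\sgn_oD_{s\omega}=\sgn\Delta^o_\sigma(e^s)
\]
for every metric and every $\omega$. If $o$ is induced by $o_0$, then $\Delta_\sigma^o=\pm\Delta_\Phi$ with a sign that depends only on $(g,k)$.
\end{lemma}

\begin{proof}
Changing $\omega$ by an exact form conjugates $\dd$. So invertibility, and hence the sign, is independent of the metric and of $\omega$. Take $\omega$ to be supported in the interior of $U_2$. There $\omega=d\theta$, with $\theta=-1$ near $F$ and $\theta=0$ near $F'$. Multiplication by $e^{-s\theta}$ identifies the ordinary cohomology of $U_2$ with its $\dd$-cohomology, continuously in $s$. Under this identification, $\delta$ is the map
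\[
H^j(U_2)\to\big(H^j(F)\oplus H^j(F')\big)/H^j(U_1)=H^{j+1}(U_1,S)
\]
given by restriction, with the $F$-component multiplied by $t=e^s$. For $j=0$ and $j=2$ it is multiplication by $t-1$ between fixed lines. For $j=1$ it is the transpose of $\Theta(t)$. By Lemma \ref{L:cut}, the sign of $D_{s\omega}$ is that of $(t-1)^2\det\Theta(t)$, times a sign determined by $o_0$. This proves the lemma for the induced orientation, and we put $\Delta^{-o}_\sigma=-\Delta^o_\sigma$.
\end{proof}

\section{The Euler Characteristic as an Intersection Number}

Choose a primitive class $\sigma$ such that $m=\langle c_1(P),\sigma\rangle$ is prime to $N$, and a splitting of $(M,\sigma)$. We call a sign \emph{universal} if it depends only on $N$, $m$, $g$ and $k$. Since $H^2(U;\Z)=H^2(F;\Z)$, we may identify both restrictions $P|_{U_i}$ with one model bundle $\ell\oplus\C^{N-1}$ over $U$, compatibly with \eqref{E:split}. Here $\ell$ has degree $m$ on $F$.

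Write $\RR(X)$ for the space of gauge classes of flat connections over $X$, and let $G=SU(N)$. Recall from \cite{AB} that
\[
\RR(F)=\widetilde\RR(F)/PU(N),\qquad \widetilde\RR(F)=\Big\{(A_j,B_j)\in G^{2g}\ \Big|\ \prod_j[A_j,B_j]=e^{2\pi im/N}\Big\}.
\]
All these tuples are irreducible, and they are regular points of the product of commutators. The space $\RR(F)$ is a closed connected symplectic manifold of dimension $(2g-2)(N^2-1)$. At each of its points, the cohomology of $F$ with coefficients in $\ad P$ is concentrated in degree one, where it is the tangent space.

The compression body $U$ is homotopy equivalent to the wedge of $F$ and $k$ circles. Hence $\RR(U)=(\widetilde\RR(F)\times G^k)/PU(N)$, and restriction $\pi:\RR(U)\to\RR(F)$ is a bundle with fiber $G^k$. The twisted cohomology of $U$ is again the tangent space, in degree one. Restriction $i:\RR(U)\to\RR(F')$ is an embedding. Its image is defined by the condition that the holonomies along $\alpha_1,\dots,\alpha_k$ equal $1$. This condition is transverse, because the product of the first $g$ commutators is already a submersion at such points.

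Fix an orientation of the connected manifold $\RR(U)$. The two compression bodies give oriented submanifolds $L_1$ and $L_2$, of half the dimension, in $\RR(S)=\RR(F)\times\RR(F')$. The following is the analogue of Taubes' theorem \cite{Ta} in our setting.

\begin{prop}\label{P:taubes}
If $o$ is induced by $o_0$, then $\chi_o(M,P)=\pm N\,(L_1\cdot L_2)$ with a universal sign.
\end{prop}

\begin{proof}
\emph{Step 1: the perturbation.} We use perturbations of Hamiltonian type, as in \cite{DS}. First, the real and imaginary parts of traces of holonomies have differentials that span each cotangent space of $\RR(S)$. To see this, let $\xi$ be a cocycle at an irreducible representation $\rho$ of the fundamental group $\Gamma$ of a punctured component of $S$. Suppose that $\xi$ is annihilated by all these differentials. Then $\gamma\mapsto\xi(\gamma)\rho(\gamma)$ extends to a derivation $\partial:\C\Gamma\to M_N(\C)$ with $\tr\partial=0$. If $\rho(x)=0$, then $\tr(\partial(x)\rho(y))=\tr\partial(xy)=0$ for all $y$, so $\partial(x)=0$. Hence $\partial$ descends to a derivation of $M_N(\C)$. This derivation is inner, so $\xi$ is a coboundary.

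Average each trace over the parallel loops in a thin immersed annulus. This gives a smooth gauge invariant function of connections on $S$, whose restriction to $\RR(S)$ is a non-zero constant multiple of the trace. By compactness, finitely many real and imaginary parts of such functions suffice to span the cotangent spaces. By Sard's theorem, they have an arbitrarily small linear combination $w$ whose time-one Hamiltonian flow $\psi$ makes $\psi(L_2)$ transverse to $L_1$.

Choose a collar $[0,1]\times S\subset U_2$ with $\{1\}\times S=\partial U_2$, and a bump function $\nu$ on $(0,1)$ of integral one. Then
\[
h(A)=\int_0^1\nu(y)\,w(A|_{\{y\}\times S})\,dy
\]
is a holonomy perturbation, defined by finitely many immersed solid tori.

\emph{Step 2: the critical points.} On the collar write $A=a(y)+b(y)\,dy$. Equation \eqref{E:crit} becomes
\begin{equation}\label{E:collar}
F_a=0,\qquad \dot a-d_ab=\nu\,X_w(a),
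\end{equation}
where $X_w$ is the Hamiltonian vector field of $w$, with the appropriate sign convention. The operator $d_a$ is injective on $0$-forms. So a path $a(y)$ of flat connections extends to a solution exactly when $[a(y)]$ is a trajectory of $\nu X_w$ in $\RR(S)$, and then $b$ is unique. Two lifts of a trajectory that agree near $y=0$ differ by a gauge transformation equal to $1$ near $y=0$. Restriction to the complement of the collar therefore identifies the perturbed moduli space of $U_2$ with $\RR(U)$. Restriction to the boundary embeds it as $\psi(L_2)$.

The critical points on $M$ thus lie over $L_1\cap\psi(L_2)$. Given solutions on $U_1$ and $U_2$ with equivalent boundary values, the possible gluings form a torsor over the stabilizer $\Z_N\times\Z_N$ of the connection on $F\sqcup F'$. The stabilizers on the connected manifolds $U_1$ and $U_2$ act through the diagonal $\Z_N$. So there are exactly $N$ critical points over each intersection point.

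\emph{Step 3: the linearization.} Let $A$ be a perturbed solution on $U_2$. A $1$-form $a'(y)+b'(y)\,dy$ on the collar is $\dd$-closed when it solves the linearization of \eqref{E:collar}. As in Step 2, this means that $d_aa'=0$, that $[a'(y)]$ follows the linearized flow, and that $b'$ is the unique form determined by $a'$. Hence every closed $1$-form on the complement of the collar extends to a $\dd$-closed form on $U_2$. If a $\dd$-closed form is exact off the collar, then $[a'(y)]=0$ for all $y$. Subtracting an exact form, we may then assume that it vanishes off the collar and that $a'=0$, which forces $b'=0$. So restriction to $S$ identifies $H^1(U_2)$ with $T\psi(L_2)$.

Harmonic $0$-forms and $3$-forms correspond to parallel sections, so $H^0(U_2)=H^3(U_2)=0$. The Euler characteristic of the complex is an index and is not affected by $h$. It follows that $H^2(U_2)=0$. On the other side, the exact sequence of the pair shows that $H^*(U_1,S)$ is concentrated in degree two, where it equals $T\RR(S)/TL_1$. At a critical point, the connecting map is therefore the projection
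\begin{equation}\label{E:delta}
\delta:\ T\psi(L_2)\longrightarrow T\RR(S)/TL_1 .
\end{equation}
It is an isomorphism by transversality. By Lemma \ref{L:cut}, $D_{A,h}$ is invertible, and its sign is the sign of \eqref{E:delta} with respect to the orientation of $D^0$.

\emph{Step 4: the signs.} The operator $D^0$ is defined for any two connections on $U_1$ and $U_2$, whether or not they match. For a diagonal connection and $h=0$, all the $D^\tau$ respect \eqref{E:split}. So the orientation of $D^0$ is the one given by $N-1$ copies of $o_0$ and the complex orientation on $E$. It is defined on the model and does not depend on the gluing.

Over the space of pairs of flat connections on $U_1$ and $U_2$, the kernel and cokernel of the unperturbed $D^0$ are the bundles $TL_2$ and $T\RR(S)/TL_1$. This space is connected. Indeed, $\RR(U)$ is connected, and so is the gauge group of $U$, because $G$ is $2$-connected and $U$ has the homotopy type of a $2$-complex. Hence the orientation of $D^0$ differs by one universal sign from the orientation given by those of $\RR(U)$ and $\RR(S)$. Step 3 applies to $sh$ for each $0\le s\le1$, so by continuity the same sign compares the two orientations after perturbing. Each critical point therefore contributes this sign times the local intersection number of $L_1$ and $\psi(L_2)$. Since $\psi$ is isotopic to the identity, the proposition follows.
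\end{proof}

\section{Computing the Intersection Number}

Let $\Delta(t)=\sum_jC_{2j}z^{2j}$ be a symmetric Laurent polynomial. Put $[j]=u^j-u^{-j}$ and
\[
Q_n=\frac{\Delta(u)\,\Delta(u^3)\cdots\Delta(u^{2n-1})}{[1]^2[2]^2\cdots[n-1]^2\,[n]} .
\]
For an ordered partition $N=n_1+\dots+n_l$ into positive integers, let $x_j$ be the fractional part of $(n_1+\dots+n_j)\,m/N$. Summing over all such partitions, define
\begin{equation}\label{E:P}
\PP_{N,m}(\Delta;u)=\sum(-1)^{l-1}\,\frac{Q_{n_1}\cdots Q_{n_l}}{Q_1}\ \prod_{j=1}^{l-1}\frac{u^{(n_j+n_{j+1})(1-2x_j)}}{[n_j+n_{j+1}]}
\end{equation}
and
\begin{equation}\label{E:p}
p_{N,m}(\Delta)=\text{the constant term at $y=0$ of }\ \PP_{N,m}(\Delta;e^y).
\end{equation}
After cancelling $\Delta(u)$, each summand of \eqref{E:P} is a product of $N-1$ values of $\Delta$ and a function with a pole of order $2N-2$ at $u=1$. So $p_{N,m}$ is a rational linear combination of monomials
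\begin{equation}\label{E:weight}
C_{2j_1}\cdots C_{2j_{N-1}}\qquad\text{with}\quad j_1+\dots+j_{N-1}\le N-1 .
\end{equation}
It depends only on $m$ modulo $N$, and reversing the partitions shows that $p_{N,-m}=p_{N,m}$.

For $X=F$, $F'$ or $U$, there is a universal $PU(N)$-bundle over $\RR(X)\times X$. It has rational characteristic classes $c_2,\dots,c_N$, corresponding to the Chern classes under $H^*(BPU(N);\mathbb Q)=H^*(BG;\mathbb Q)$. Slant product gives maps
\[
\mu_r:H_j(X;\R)\to H^{2r-j}(\RR(X);\R),\qquad 2\le r\le N.
\]
They are natural under restriction and under bundle isomorphisms. Extend $\mu_r$ multiplicatively to $\Lambda^*H_1(X)$. Let $\mathcal S$ be the polynomial ring on symbols for the classes $\mu_r(\text{point})$ and $\mu_r([F])$. By \cite[Section 9]{AB}, the ring homomorphism
\begin{gather*}
\kappa:\ \mathcal S\otimes(\Lambda^*H)^{\otimes(N-1)}\to H^*(\RR(F);\R),\\
\kappa(a\otimes x_2\otimes\dots\otimes x_N)=a\,\mu_2(x_2)\cdots\mu_N(x_N),
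\end{gather*}
is surjective.

For mapping classes, the next statement amounts to Frohman's recursion \cite{Fr}, solved by Zagier's formula as in \cite{BN}. We recall the argument in order to fix the normalization.

\begin{prop}\label{P:char}
The kernel of $\kappa$ is invariant under the real group $Sp(H)$, acting trivially on $\mathcal S$. For $\phi\in Sp(H)$ and $\Delta(t)=t^{-g}\det(t-\phi)$,
\[
\sum_q(-u)^q\tr\big(\phi\,|\,H^q(\RR(F))\big)=u^{(g-1)(N^2-1)}\,\PP_{N,m}(\Delta;u).
\]
In particular, the supertrace $\Str\phi=\sum_q(-1)^q\tr(\phi\,|\,H^q)$ equals $p_{N,m}(\Delta)$.
\end{prop}

\begin{proof}
Both claims are algebraic conditions on $\phi$, and $Sp(2g,\Z)$ is Zariski dense. So we may assume that $\phi$ is induced by an area preserving diffeomorphism of $F$. This diffeomorphism lifts to every unitary bundle over $F$, and the first claim follows from the naturality of $\mu_r$.

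Consider the space of all unitary connections on the bundle of rank $n$ and degree $e$, with its full gauge group. We use three results of \cite{AB}. First, its equivariant cohomology is freely generated by K\"unneth components of Chern classes. The trace of $\phi$ on it, weighted by $(-u)^q$ in degree $q$, is therefore
\[
W_n=\frac{\prod_{j=1}^n\det(1-u^{2j-1}\phi)}{(1-u^{2n})\prod_{j=1}^{n-1}(1-u^{2j})^2}=-u^{(g-1)n^2}Q_n .
\]

Second, the Harder--Narasimhan strata are indexed by the sequences $\lambda=(n_j,e_j)_j$ with sum $(n,e)$ and strictly decreasing slopes $e_j/n_j$. The equivariant cohomology of a stratum is the tensor product of those of the semistable strata of types $(n_j,e_j)$. The Euler class of its normal bundle is not a zero divisor, and has degree $2d_\lambda$, where
\[
d_\lambda=\sum_{i<j}\big(n_je_i-n_ie_j+(g-1)n_in_j\big).
\]
Order the strata compatibly with closure, and filter the cohomology by the ideals of classes that vanish on each stratum preceding a given one. The successive quotients are the principal ideals generated by the Euler classes.

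Each stratum retracts equivariantly onto its set of Yang--Mills connections \cite{Da}. These sets depend only on the area form, so $\phi$ preserves the filtration and acts on the tensor products factor by factor. It fixes each Euler class, since that class spans a one-dimensional subquotient of an algebraic representation of $Sp(H)$. The weighted traces $W_{n,e}$ on the semistable strata therefore satisfy $W_n=\sum_\lambda u^{2d_\lambda}\prod_jW_{n_j,e_j}$. Zagier's inversion formula \cite{Za}, which is a formal identity valid for arbitrary $W_n$, solves this system:
\[
W_{N,m}=\sum(-1)^{l-1}u^{2(g-1)\sum_{i<j}n_in_j}\,W_{n_1}\cdots W_{n_l}\prod_{j=1}^{l-1}\frac{u^{2(n_j+n_{j+1})(1-x_j)}}{1-u^{2(n_j+n_{j+1})}} .
\]

Third, in the coprime case the equivariant cohomology of the semistable stratum is the tensor product of $H^*(\RR(F))$ with the equivariant cohomology in rank one, pulled back by the determinant. So the required trace is $W_{N,m}/W_1$. Substituting the formula for $W_n$ gives the result.
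\end{proof}

When $g=1$, the space $\RR(F)$ is a point, and $\Delta=z^2+2-\tr\phi$. Hence $p_{N,m}(C_0+z^2)=1$ for every $C_0$. By homogeneity,
\begin{equation}\label{E:genusone}
p_{N,m}(C_0+C_2z^2)=C_2^{N-1}.
\end{equation}

We now drop the assumption that $M$ fibers.

\begin{prop}\label{P:int}
For every splitting, $L_1\cdot L_2=\pm\,p_{N,m}(\Delta_\Phi)$ with a universal sign.
\end{prop}

\begin{proof}
All signs written $\pm$ in this proof are universal. Put $\boldsymbol\alpha=\mu_2(\alpha)\cdots\mu_N(\alpha)$ and $\boldsymbol\beta=\mu_2(\beta)\cdots\mu_N(\beta)$.

For $X=F$ or $F'$, consider the bundle $\mathbb G=(\widetilde\RR(X)\times G^k)/PU(N)$ over $\RR(X)$. The pull-back of the principal bundle $\widetilde\RR(X)$ to $\mathbb G$ has $k$ tautological automorphisms. Slanting $c_r$ of their mapping tori with the circle gives classes $e_{r,j}\in H^{2r-1}(\mathbb G)$. They vanish on the identity section, and they restrict on a fiber to the standard generators of $H^*(G^k;\Z)$. By the Leray--Hirsch theorem, $H^*(\mathbb G)$ is the exterior algebra on the $e_{r,j}$ over $H^*(\RR(X))$. The Poincar\'e dual of the identity section is annihilated by every $e_{r,j}$, and it restricts to a generator of the top cohomology of the fiber. It therefore equals $\pm\prod e_{r,j}$.

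Take $X=F'$. The holonomies along the $\alpha_j$ define a section of $\mathbb G$, which pulls $e_{r,j}$ back to $\pm\mu_r(\alpha_j)$. This section meets the identity section transversely along $i(\RR(U))$. So $i(\RR(U))$ is dual to $\pm\boldsymbol\alpha$. For $x\in H^*(\RR(F))$, choose an expression for $x$ in the generators, and let $\tilde x\in H^*(\RR(F'))$ be given by the same expression, using $H\subset H'$. Then $i^*\tilde x=\pi^*x$, so the class $T_1(x)=\boldsymbol\alpha\,\tilde x$ satisfies
\begin{equation}\label{E:T1}
\int_{L_1}x\,x'=\pm\int_{\RR(F')}T_1(x)\,x'\qquad\text{for all }x'\in H^*(\RR(F')).
\end{equation}

Now take $X=F$. Then $\mathbb G=\RR(U)$ and $e_{r,j}=\pm\mu_r(\beta_j)$. Expand $x'|_{L_2}$ in monomials in the $\mu_r(\beta_j)$, with coefficients in $H^*(\RR(F))$ written on the right. Let $T_2(x')$ be the coefficient of $\boldsymbol\beta$. Then
\begin{equation}\label{E:T2}
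\int_{L_2}x'\,x=\pm\int_{\RR(F)}T_2(x')\,x .
\end{equation}
The number $L_1\cdot L_2$ is, up to a universal sign, the integral over $L_1\times L_2$ of the product of the diagonal classes of $\RR(F)$ and $\RR(F')$. Each diagonal class has the form $\sum(-1)^{\deg v_a}v_a\times v^a$ for dual bases $v_a$ and $v^a$. Substituting and using \eqref{E:T1} and \eqref{E:T2}, we get the Lefschetz formula
\[
L_1\cdot L_2=\pm\Str(T_2T_1).
\]

The identifications of $\RR(F)$ and $\RR(F')$ induced by the gluing preserve the symplectic orientations. By naturality, they act on the generators through the identity of $H$ and through $\Phi$, whichever bundle isomorphisms are used to glue. It now follows from \eqref{E:Z} that
\[
T_2T_1\circ\kappa=\kappa\circ\big(1\otimes Z_\Phi^{\otimes(N-1)}\big).
\]
Indeed, moving each $\mu_r(\alpha)$ next to $\mu_r(x_r)$ produces a sign. Moving each $\mu_r(\beta)$ back to the front produces the same sign, since $Z_\Phi$ preserves degrees.

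It remains to prove the following statement for every $\Phi$ in the real group $Sp(H')$: the operator $1\otimes Z_\Phi^{\otimes(N-1)}$ preserves $\ker\kappa$, and its supertrace on the quotient is $p_{N,m}(\Delta_\Phi)$. This is a closed condition on $\Phi$, so we may assume that $\Phi$ is as in Lemma \ref{L:dense}. The operator is then $c^{N-1}$ times the action of $\phi$. By Proposition \ref{P:char} and homogeneity, it preserves $\ker\kappa$ and has supertrace
\[
c^{N-1}\,p_{N,m}\big(t^{-g}\det(t-\phi)\big)=p_{N,m}(\Delta_\Phi).\qedhere
\]
\end{proof}

\begin{prop}\label{P:main}
Let $\sigma\in H_2(M;\Z)$ be primitive, with $m=\langle c_1(P),\sigma\rangle$ prime to $N$. For either homology orientation $o$,
\[
\chi_o(M,P)=N\cdot p_{N,m}(\Delta^o_\sigma).
\]
\end{prop}

\begin{proof}
Reversing $o$ multiplies both sides by $(-1)^{N-1}$. So Lemma \ref{L:alex} and Propositions \ref{P:taubes} and \ref{P:int} give the formula, for both choices of $o$, up to one universal sign. The pair $(T^3,[T^2])$ has splittings of type $(g,k)$ for every $g\ge1$ and all large $k$, so it has a type in common with $(M,\sigma)$. It therefore suffices to show that both sides equal $N$ for $T^3=T^2\times S^1$, for one choice of $o$ and for $P$ pulled back from the bundle of degree $m$ on $T^2$.

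The obvious splitting of $T^3$ has type $(1,0)$, and $\RR(S)$ is a point. It shows that $\Delta^o_\sigma=\pm z^2$. By the proof of Proposition \ref{P:taubes}, with $h=0$ there are exactly $N$ critical points, all non-degenerate.

Use the standard flat metric, with $x_3$ the coordinate on $S^1$. On forms put $\gamma_j=dx_j\wedge-\,\iota_j$ and $\hat\gamma_j=dx_j\wedge+\,\iota_j$, where $\iota_j$ is contraction with $\partial/\partial x_j$. These six operators anticommute with each other, and $\hat\gamma_j^2=1$. Hence $J=\hat\gamma_1\hat\gamma_2$ is a parallel complex structure that preserves parity. It commutes with $D_{A,0}=\sum\gamma_j\nabla_{A,j}$ for every $A$, and with $D_{s\,dx_3}=d+d^*+s\hat\gamma_3$.

Let $o$ be the complex orientation defined by $J$. Then $\sgn_oD_{s\,dx_3}=1$ for $s\ne0$, so $\Delta^o_\sigma=z^2$. The right side equals $N$ by \eqref{E:genusone}.

For a diagonal connection, the operator on $E$-valued forms commutes with both $J$ and the complex structure $i$ of $E$. It splits into two parts, on which $J=\pm i$. Each part is an elliptic differential operator on a closed odd-dimensional manifold, so it has index zero. There is thus an isomorphism from kernel to cokernel that is linear for both structures, and the two complex orientations agree. Hence the orientation of the family $D_{A,0}$ defined in Section \ref{S:floer} is the one defined by $J$. All $N$ critical points are positive, and the left side equals $N$.
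\end{proof}

\section{Case of $b_1(M)=1$}

From now on $o=o_M$, and it remains to identify $\Delta^o_\sigma$. We begin with a calculation valid for any $b=b_1(M)\ge1$. Take $\omega$ harmonic and write $D_{s\omega}=D+sB$, where $D=d+d^*$ and $B=\omega\wedge+\,\iota_\omega$. Let $\Pi$ be the projection onto harmonic forms. The operator \eqref{E:schur} is
\begin{equation}\label{E:K}
K(s)=s\,\Pi B-s^2\,\Pi BD^{-1}(1-\Pi)B+O(s^3).
\end{equation}
Let $\eta_2,\dots,\eta_b$ be an orthonormal basis of the harmonic $1$-forms orthogonal to $\omega$. Use the basis $\omega,\vol,\eta_2,\dots,\eta_b$ of $\ker D$, and its Hodge dual as a basis of $\coker D$. Then $\sgn_oD_{s\omega}=\sgn\det K(s)$ for small $s$, and
\begin{equation}\label{E:first}
\Pi B=\begin{pmatrix}0&1\\ c&0\end{pmatrix}\oplus\Big(\int_M\omega\wedge\eta_j\wedge\eta_i\Big)_{i,j},\qquad c=\frac{\|\omega\|^2}{\vol(M)}>0 .
\end{equation}

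\begin{prop}
If $b_1(M)=1$, then $\chi(I_*(M,P))=(-1)^{N-1}N\,p_{N,m}(\Delta_M)$ for every admissible $U(N)$-bundle $P$.
\end{prop}

\begin{proof}
Here $\sigma$ generates $H_2(M;\Z)$ and $\Delta^o_\sigma=\pm\Delta_M$. The matrix \eqref{E:first} has determinant $-c$, so $\Delta^o_\sigma(e^s)<0$ for small $s>0$. Since $\Delta_M(1)>0$, we have $\Delta^o_\sigma=-\Delta_M$. Now apply Proposition \ref{P:main}.
\end{proof}

\begin{example}
Let $M$ be zero-surgery on a knot in $S^3$ with Conway polynomial $1+az^2$, for instance a knot of genus one. By \eqref{E:genusone}, $\chi(I_*(M,P))=N(-a)^{N-1}$. When $|a|\ge2$, these manifolds do not fiber over the circle.
\end{example}

Each increase in rank reveals one more coefficient of $\Delta_M$. The proof below uses generating functions in the manner of \cite{BN}, where the coefficients of such polynomials are studied in detail.

\begin{prop}
Let $b_1(M)=1$, and choose an admissible $U(N)$-bundle $P_N$ for each $N\geq2$. Then $C_0$ and the numbers $\chi(I_*(M,P_N))$ with $N\le j+1$ determine $C_2,\dots,C_{2j}$. If $C_{2i}=0$ for $0<i<j$, then
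\[
\chi(I_*(M,P_{j+1}))=(-1)^j\binom{2j}{j}\,C_0^{\,j-1}\,C_{2j}.
\]
\end{prop}

\begin{proof}
By \eqref{E:weight}, the only monomial of $p_{N,m}$ that can involve $C_{2N-2}$ is $C_0^{N-2}C_{2N-2}$. By \eqref{E:genusone}, the monomial $C_0^{N-1}$ does not occur. Since $C_0\ne0$, both claims follow once we show that the coefficient $\theta_N$ of $C_0^{N-2}C_{2N-2}$ is $\frac1N\binom{2N-2}{N-1}$.

Put $b_n=1/(n!\,(n-1)!)$ and $f(n)=\sum_{i=1}^n(2i-1)^{2N-2}$. Only the leading poles in \eqref{E:P} contribute to $\theta_N$, and they give
\begin{equation}\label{E:theta}
2^{2N-2}\,\theta_N=\sum\frac{(-1)^{l-1}\,b_{n_1}\cdots b_{n_l}}{(n_1+n_2)\cdots(n_{l-1}+n_l)}\,\Big(\sum_{i=1}^lf(n_i)-1\Big).
\end{equation}
The equations $\psi_n=1-\sum_{r\ge1}b_rx^r\psi_r/(n+r)$, $n\ge1$, have a unique solution in power series $\psi_n(x)$. Solving them by iteration shows that \eqref{E:theta} is the coefficient of $x^N$ in $\sum_nb_nx^n\,(f(n)\psi_n^2-\psi_n)$. On the other hand, the partial fraction expansion of $1/((n+1)\cdots(n+i))$ shows that the solution is
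\[
\psi_n=\sum_{i\ge0}\frac{n!\,(-x)^i}{i!\,(n+i)!}.
\]
The binomial theorem gives $\sum_nb_nx^n\psi_n=x$, which does not contribute. Vandermonde's identity, applied to $\psi_n^2$, then gives
\[
2^{2N-2}\,\theta_N=\frac1{(N!)^2}\sum_{n=1}^N(-1)^{N-n}\binom{2N}{N-n}\,n\,f(n).
\]
Now $nf(n)$ is an even polynomial of degree $2N$ that vanishes at $0$, with leading coefficient $2^{2N-2}/(2N-1)$. The last sum is half of its finite difference of order $2N$. Hence
\[
\theta_N=\frac{(2N)!}{2\,(2N-1)\,(N!)^2}=\frac1N\binom{2N-2}{N-1}.\qedhere
\]
\end{proof}

\section{Case of $b_1(M)=2$}

We first recall two facts valid whenever $b_1(M)\ge2$. Up to units, $\Delta^o_\sigma(t)/(t-1)^2$ is the specialization along $\sigma$ of the Turaev torsion of $M$, which is an element of $\Z[H_1(M)]$. The sum of the coefficients of this torsion is $\pm\LE(M)$. See \cite[Chapter II and Section VII.4]{Tu}, and also \cite[Lemma 2]{Ke}. It follows that
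\[
\Delta^o_\sigma=C_2z^2+C_4z^4+\cdots,\qquad |C_2|=|\LE(M)|.
\]
The only monomial \eqref{E:weight} without a factor $C_0$ is $C_2^{N-1}$, and by \eqref{E:genusone} its coefficient in $p_{N,m}$ is one. Proposition \ref{P:main} therefore gives
\begin{equation}\label{E:big}
\chi(I_*(M,P))=N\,C_2^{N-1},\qquad |C_2|=|\LE(M)| .
\end{equation}
If $\LE(M)\neq0$, then by Lemma \ref{L:alex} the sign of $C_2$ is the sign of $\det K(s)$ for small $s>0$.

Now let $b_1(M)=2$. Take two transverse surfaces representing a basis of $H_2(M;\Z)$. Let $\gamma$ be their intersection, and $\gamma^+$ its push-off in the framing given by the surfaces. By \cite[Section 5.1]{Le},
\[
\LE(M)=-|\Tor H_1(M)|\cdot\lk(\gamma,\gamma^+).
\]

\begin{prop}
If $b_1(M)=2$, then $\chi(I_*(M,P))=N\,\LE(M)^{N-1}$ for every admissible $U(N)$-bundle $P$.
\end{prop}

\begin{proof}
By \eqref{E:big} we may assume that $\LE(M)\ne0$. Write $\eta=\eta_2$. The form $\omega\wedge\eta$ pairs trivially with $H^1(M;\R)$, so it is exact. Hence $\Pi B\eta=0$, and $\xi=D^{-1}B\eta$ is a $1$-form with $d\xi=\omega\wedge\eta$. By \eqref{E:first}, the last row and column of the $3\times3$ matrix $K(s)$ are $O(s^2)$. By \eqref{E:K}, the coefficient of $s^2$ in their common entry is
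\[
-\langle B\xi,*\eta\rangle=-\int_M\omega\wedge\xi\wedge\eta=\int_M\xi\wedge d\xi .
\]
Therefore $\det K(s)=-c\,s^4\int_M\xi\wedge d\xi+O(s^5)$.

By Stokes' theorem, this integral depends only on the cohomology classes of $\omega$ and $\eta$. A change of basis of $H^1(M;\R)$ multiplies it by the square of the determinant. For the Thom forms of the two surfaces, it is the usual integral formula for $\lk(\gamma,\gamma^+)$. So $C_2$ has the sign of $-\lk(\gamma,\gamma^+)$, and $C_2=\LE(M)$.
\end{proof}

\section{Case of $b_1(M)\ge3$}\label{S:three}

If $b_1(M)=3$, then $\LE(M)$ is $|\Tor H_1(M)|$ times the square of the triple cup product of a basis of $H^1(M;\Z)$. If $b_1(M)\ge4$, then $\LE(M)=0$. See \cite[Section 1.5]{Le}. The next proposition completes the proof of the Theorem.

\begin{prop}
Let $P$ be an admissible $U(N)$-bundle. Then $\chi(I_*(M,P))=N\,(-\LE(M))^{N-1}$ if $b_1(M)=3$, and $\chi(I_*(M,P))=0$ if $b_1(M)\ge4$.
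\end{prop}

\begin{proof}
By \eqref{E:big}, only the case $b_1(M)=3$ and $\LE(M)>0$ needs an argument. In that case the matrix \eqref{E:first} has determinant $-c\,(\int_M\omega\wedge\eta_2\wedge\eta_3)^2<0$. Hence $C_2=-\LE(M)$.
\end{proof}

\begin{example}
If $Y$ is a rational homology sphere, then $\LE(Y\,\#\,T^3)=|H_1(Y)|$. For every admissible bundle we obtain
\[
\chi(I_*(Y\,\#\,T^3,P))=(-1)^{N-1}N\,|H_1(Y)|^{N-1}.
\]
Divided by its value for $Y=S^3$, this is the Euler characteristic $|H_1(Y)|^{N-1}$ of framed instanton homology found in \cite{DIS}.
\end{example}

\begin{remark}
Take $N=2$ and $Y=L(p,q)$. Then $\LE=p$ and $\chi=-2p$. This shows that the factor $|\Tor H_1(M)|$ in the formula for $b_1(M)\ge2$ in the first arXiv version of \cite{Po} should be omitted. It agrees with the direct count of flat connections in the last section of that version.
\end{remark}

\section{An Example}

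For $N=2,3,4,6$ the only units modulo $N$ are $\pm1$, so in these ranks the Euler characteristic never depends on the admissible bundle. We show that in rank five it can.

Write $\Delta_j=\Delta(u^j)$, and group each partition in \eqref{E:P} with its reverse. The contributions for $m=1$ and $m=2$ differ only for $(1,4)$, $(2,3)$, $(1,2,2)$ and $(1,1,2,1)$. The total exponents of $u$ for these partitions are $3,1,1,0$ when $m=1$, and $1,-3,3,-2$ when $m=2$. Reversal changes their signs. It follows that $\PP_{5,2}-\PP_{5,1}$ equals $\Delta_1\Delta_3$ times
\[
\frac{\Delta_5\Delta_7}{[1][2][3]^2[4][5]}-\frac{\Delta_3\Delta_5}{[1]^2[2]^2[3][5]}+\frac{\Delta_1\Delta_3}{[1]^3[2][3][4]}-\frac{\Delta_1^2}{[1]^2[2]^2[3]^2}.
\]
Expanding at $u=1$, one finds that the poles cancel and that the value of this expression is $2C_0C_6+2C_2C_4$. Therefore
\[
p_{5,2}-p_{5,1}=2\,C_0^2\,(C_0C_6+C_2C_4).
\]

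Let $M$ be zero-surgery on the $(2,5)$ torus knot, so that $\Delta_M=1+3z^2+z^4$. Let $P$ and $P'$ be the $U(5)$-bundles over $M$ with $m=1$ and $m=2$. Both are admissible, and
\[
\chi(I_*(M,P'))-\chi(I_*(M,P))=30 .
\]

\end{document}
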